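\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{result}{Result}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title{Reaction Thresholds and Stability in Noncommutative Field Theories
without Translational Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The energy-momentum law of field theories with
$[x^\mu,x^\nu]=i\Lambda^{\mu\nu}{}_\omega x^\omega$ is solved in the
ultrarelativistic limit for every Lie algebra, any number of reaction products
and any ordering of the momenta. The thresholds are those of ordinary momentum
conservation with $m^2$ replaced by $m^2+|w(k)|^2/12$, where
$w^\nu(k)=\Lambda^{\nu\mu\omega}k_\mu k_\omega$. This gives a necessary and
sufficient condition for an even deformation of the mass shell to cancel the
effect. For nilpotent algebras it is shown, to all orders in $\Lambda$, that
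vacuum Cherenkov emission is allowed whenever $|w|>2m$, and that the vacuum can
decay exactly when all unbroken translations are spacelike. The photopion
threshold is not raised even at energies of the order of the noncommutative
scale, so these theories do not evade the GZK cutoff, contrary to an earlier
proposal.
\end{abstract}

\section{Introduction}

A quantum theory of gravity may deform the kinematics of special relativity.
Reaction thresholds are very sensitive to such a deformation, because they
compare it with the masses of the particles rather than with their
energies~\cite{CG,JLM}. Two observations are of particular interest here:

\medskip\noindent
1. The cosmic ray spectrum is suppressed~\cite{UHECR} near the
Greisen-Zatsepin-Kuzmin (GZK) energy~\cite{GZK}, where protons begin to produce
pions on the microwave background.

\medskip\noindent
2. Photons of up to $1.4$~PeV reach the Earth without decaying~\cite{LHAASO}.

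\medskip
One possible origin of a deformation is the noncommutativity of coordinates
found in string theory~\cite{SW,RS}. Bertolami and Guisado~\cite{BG,B} studied
\begin{equation}
[x^\mu,x^\nu]=i\,\Lambda^{\mu\nu}{}_\omega\,x^\omega
\label{comm}
\end{equation}
with nilpotent structure constants. They showed that the free theory is the
usual one, while the vertices obey a nonlinear momentum law. They analysed
decays in a two-step nilpotent model and noticed that massless particles can be
unstable in it. For three-step models they replaced the law by a simpler ansatz.
This led to an effective cubic dispersion relation, and to the proposal that the
GZK cutoff is evaded for a noncommutative scale $M\simeq4\times10^{19}$~eV.

Thresholds for nonlinear momentum laws have since been worked out at first order
in $1/M$, assuming rotational invariance~\cite{CCR}. The ``golden rule'' that
removes the anomalous thresholds was found in Ref.~\cite{AC}, and was rederived
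and extended to second order for deformations built from one fixed
vector~\cite{CC}. Anisotropic thresholds have been studied with ordinary
conservation~\cite{BTV}, and decays have been examined for angular
noncommutativity~\cite{angular}. To our knowledge, the thresholds implied by a
general commutator (\ref{comm}) have not been determined.

In what follows we obtain them from the full momentum law. They are governed by
the vector
\begin{equation}
w^\nu(k)=\Lambda^{\nu\mu\omega}k_\mu k_\omega ,
\label{w}
\end{equation}
and our main result (Result~\ref{main}) is that at high energy any commutator
(\ref{comm}) acts as the substitution $m^2\to m^2+|w(k)|^2/12$. This term is
quartic, has a fixed sign and is the same for all particles. In four dimensions
it vanishes on the light cone for rotationally invariant laws, so isotropic
analyses do not detect it. For nilpotent algebras we also give criteria for the
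decay of the vacuum and of single particles that are exact in $\Lambda$
(Results~\ref{vacuum} and~\ref{cherenkov}), and we show that the GZK cutoff is
not evaded (Result~\ref{gzk}).

\section{Mathematical Considerations}

We work in $d\ge3$ dimensions with signature $(+,-,\dots,-)$. A dot between
$d$-vectors is the Minkowski product, $|v|=\sqrt{-v^2}$ when $v^2\le0$, and
$\|v\|$ is the Euclidean norm in the laboratory frame. Momenta form a Lie
algebra $\g$ with bracket $[k,q]_\omega=-k_\mu q_\nu\Lambda^{\mu\nu}{}_\omega$.
The scale $M$ is the largest number for which
$\|[k,q]\|\le\|k\|\,\|q\|/M$.

As in Refs.~\cite{BG,B}, the Weyl-ordered Fourier modes multiply according to
$e_*^{ik\cdot x}*e_*^{iq\cdot x}=e_*^{i(k\oplus q)\cdot x}$, where
\begin{equation}
k\oplus q=k+q+\tfrac12[k,q]+\tfrac1{12}[k-q,[k,q]]+\dots
\label{bch}
\end{equation}
is the Baker-Campbell-Hausdorff series. The operation is associative, and the
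inverse of $k$ is $-k$. For nilpotent $\g$ the series is a polynomial and all
momenta are admitted. For other algebras we consider only momenta small enough
for it to converge.

Let $A_k=[k,\,\cdot\,]$ and let $B_k$ be its Minkowski transpose. Then
\begin{equation}
w(k)=B_kk,\qquad w(k)\cdot r=k\cdot[k,r],\qquad w(k)\cdot k=0 .
\end{equation}
In particular $|w(k)|$ is defined for timelike or null $k$. Moreover, $w$
vanishes identically if and only if $\Lambda^{\mu\nu\omega}$ is totally
antisymmetric. The standard formula for the derivative of the exponential map
gives, to all orders in $k$,
\begin{equation}
k\oplus r=k+\beta(A_k)r+O(r^2),\qquad r\oplus k=k+\beta(-A_k)r+O(r^2),
\label{lin}
\end{equation}
where $\beta(z)=z/(1-e^{-z})$ satisfies
\begin{equation}
\beta(z)-\beta(-z)=z,\qquad \beta(z)=e^z\beta(-z).
\label{beta}
\end{equation}
We shall also split a momentum as $K=a\oplus b$, with $a=(K/2)\oplus r$ and
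$b=(-r)\oplus(K/2)$. By Eq.~(\ref{lin}),
\begin{equation}
a^2=\tfrac14K^2+g_+\cdot r+O(r^2),\qquad
b^2=\tfrac14K^2-g_-\cdot r+O(r^2),\qquad g_\pm=\beta(\pm B_K/2)K .
\label{split}
\end{equation}

\subsection{Quadratic Actions}

The star-integral of two modes is $(2\pi)^d\delta(k\oplus q)$. This is
$(2\pi)^d\delta(k+q)$ times a nonvanishing Jacobian, which equals one in the
nilpotent case~\cite{BG}. The usual kinetic term therefore gives the mass shell
$k^2=m^2$ for any algebra, and we use this shell unless otherwise stated.

Models based on other orderings of the modes have a deformed shell when written
in the variable $k$. To include them, in Section~\ref{high} we allow
\begin{equation}
k^2+F(k)=m^2,\qquad F(k)=M^2f(k/M),
\label{shell}
\end{equation}
where $f$ is a fixed smooth even function that is $O(\|k\|^4)$ at the origin.
The quartic part of $F$ is denoted by $F_4$. The theory of Refs.~\cite{BG,B} has
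$F=0$.

\subsection{Nilpotent Algebras}

Two properties of nilpotent algebras will be needed.

\medskip\noindent
(i) \emph{If $K$ is future timelike, $N\ge2$ and $K^2>(m_1+\dots+m_N)^2$, then
$K=k_1\oplus\dots\oplus k_N$ for some future-directed $k_j$ with
$k_j^2=m_j^2$.}

Indeed, $K$ lies in a two-dimensional abelian subalgebra: add to it a nonzero
central vector or, if $K$ is central, any independent vector. This plane is
Lorentzian and $\oplus$ is ordinary addition in it. The claim then follows from
ordinary kinematics in $1+1$ dimensions.

\medskip\noindent
(ii) \emph{If $\Lambda\ne0$, then $|w(n)|>0$ for almost every null direction
$n=(1,\hat n)$.}

If $|w(n)|=0$, then $w(n)=B_nn$ is proportional to $n$, and so it vanishes,
since $B_n$ is nilpotent. By analyticity it suffices to exclude that $w$
vanishes on the whole light cone. In that case $w(k)=k^2v$ for a constant vector
$v$, and $w(k)\cdot k=0$ forces $v=0$. Thus $[a,b]\cdot c$ is totally
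antisymmetric.

This is impossible, as is known from Medina's classification of invariant
Lorentzian metrics~\cite{Medina}. For a direct argument, take a nonzero central
$z\in[\g,\g]$. It is orthogonal to $[\g,\g]$, and hence null. Each $A_a$ induces
an antisymmetric nilpotent map of the definite space $z^\perp/\mathbb{R}z$, and
such a map is zero. So $[a,b]\cdot c=0$ whenever $b,c\in z^\perp$. Since
$z^\perp$ is a hyperplane, this three-form vanishes, and $\Lambda=0$.

\section{Violation of Momentum Conservation}

Let $q_1,\dots,q_l$ be the incoming momenta of a reaction together with the
negatives of the outgoing ones. All particles are on shell with positive energy.
Following Refs.~\cite{BG,B}, the reaction is \emph{allowed} if
\begin{equation}
q_{\pi(1)}\oplus\dots\oplus q_{\pi(l)}=0
\label{law}
\end{equation}
has a solution for some permutation $\pi$. Cyclic reorderings give the same
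equation.

Consider first what is left of energy conservation when $\g$ is nilpotent. A
translation by $\tau$ preserves Eq.~(\ref{comm}) exactly when $\tau$ is
orthogonal to $[\g,\g]$, and then $\tau\cdot k$ is additive under $\oplus$.
Suppose that some unbroken $\tau\ne0$ is timelike or null, and that
$k_1\oplus\dots\oplus k_N=0$ with future-directed $k_j$. The numbers
$\tau\cdot k_j$ have the same sign and add up to zero, so every $k_j$ is
parallel to $\tau$. But parallel momenta add in the ordinary way and cannot give
zero.

Suppose instead that all unbroken translations are spacelike, so that $[\g,\g]$
contains a timelike vector. Fix $m\ge0$, and let $S$ be the semigroup generated
under $\oplus$ by the future timelike $K$ with $K^2>4m^2$. It is open and meets
$[\g,\g]$. By property (i), each of its elements is a composition of momenta of
mass $m$.

We claim that any open semigroup $S$ that meets $[\g,\g]$ is the whole group.
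This is a form of the controllability theorem of Hilgert, Hofmann and
Lawson~\cite{HHL}, and we include a proof. It suffices to show that $0\in S$,
since a neighbourhood of $0$ generates the group. For abelian $\g$ this is the
hypothesis. Otherwise choose $a,b$ with $z=[a,b]$ nonzero and central. By
induction on the dimension, $S$ maps onto $\g/\mathbb{R}z$. So it contains
$\pm a$ and $\pm b$ up to multiples of $z$. For positive integers $j$,
\begin{equation}
(ja)\oplus(jb)\oplus(-ja)\oplus(-jb)=j^2z ,
\end{equation}
and exchanging $a$ and $b$ reverses the sign. Hence $S$ contains
$(\pm j^2+Cj)z$ for a constant $C$. The open additive semigroup
$\{t:tz\in S\}$ thus contains rational numbers of both signs, and therefore
zero. We have shown:

\begin{result}\label{vacuum}
For nilpotent $\Lambda$, the creation of particles from the vacuum is allowed if
and only if every nonzero unbroken translation is spacelike. In that case
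particles of any prescribed mass can be created.
\end{result}

We turn to single particles, for an arbitrary algebra. If $w$ does not vanish
identically, there are arbitrarily small future timelike $K$ with $w(K)\neq0$.
Eqs.~(\ref{beta}) and (\ref{split}) give
\begin{equation}
\sqrt{a^2}+\sqrt{b^2}=\sqrt{K^2}+\frac{w(K)\cdot r}{2\sqrt{K^2}}+O(r^2),
\end{equation}
so the products can be heavier in total than their parent. If $w\equiv0$, take
small future timelike $a,b$ and set $K(t)=a\oplus tb$. Then
$dK^2/dt=2K\cdot\beta(A_K)b=2K\cdot b$. So $K$ stays future timelike and
$d\sqrt{K^2}/dt\ge\sqrt{b^2}$, and no mass can be gained.

Next let a particle with $k^2=m^2$ emit a soft photon
$b=\epsilon\,(1,\hat b)$. In the two orderings its final momentum is
$a_+=k\oplus(-b)$ or $a_-=(-b)\oplus k$. By Eq.~(\ref{lin}),
\begin{equation}
a_\pm^2-m^2=-2\epsilon\,(k+v_\pm)\cdot(1,\hat b)+O(\epsilon^2),\qquad
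v_\pm=\beta(\pm B_k)k-k .
\label{soft}
\end{equation}
Both $v_\pm$ are orthogonal to $k$, because $A_kk=0$. By Eq.~(\ref{beta}),
$v_+-v_-=w(k)$ exactly. Now $|\cdot|$ obeys the triangle inequality on
$k^\perp$, so $|w(k)|>2m$ implies $|v_\pm|>m$ for at least one sign. For that
sign $(k+v_\pm)^2=m^2-|v_\pm|^2<0$. Consequently, for every small $\epsilon$,
the right-hand side of Eq.~(\ref{soft}) takes both signs on the connected sphere
of directions $\hat b$, and has a zero there. Therefore:

\begin{result}\label{cherenkov}
The inequality $\sqrt{(a\oplus b)^2}\ge\sqrt{a^2}+\sqrt{b^2}$ holds for all
small future timelike $a,b$ if and only if $\Lambda^{\mu\nu\omega}$ is totally
antisymmetric. A particle of mass $m$ and momentum $k$ is allowed to emit a
photon in vacuum whenever
\begin{equation}
|w(k)|>2m .
\label{cher}
\end{equation}
By property (ii), for every nilpotent $\Lambda\ne0$ this happens above a finite
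energy in almost every direction.
\end{result}

\section{Kinematic Applications}

\subsection{Preliminaries}

The two-step model of Refs.~\cite{BG,B} can be solved in closed form. Its
bracket is $[a,b]=\Omega(a,b)\,z$, with $\Omega$ antisymmetric and
$\Omega(z,\cdot)=0$. We take $z^2\le0$, so that the vacuum is stable.

Consider a decay $k=a\oplus b$ with masses $m,m_1,m_2$. Define $\ell$ by
$\ell\cdot q=\Omega(k,q)$. Then $\ell$ is orthogonal to $k$ and $z$, and
$w(k)=(k\cdot z)\ell$. Assume that $\ell$ is spacelike, as it is whenever
$w(k)\ne0$. Since $\Omega(a,b)=\Omega(a,k)$, the momentum law is equivalent to
\begin{equation}
a+b=k+\tfrac12(\ell\cdot a)\,z .
\end{equation}
The right-hand side is orthogonal to $\ell$, so $a$ and $b$ have opposite
components $\pm t$ along $\ell$. Their projections on $\ell^\perp$ describe an
ordinary decay into masses $\sqrt{m_i^2+t^2}$. The decay is thus allowed exactly
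when, for some real $t$,
\begin{equation}
m^2+t\,|w|-\tfrac14\zeta t^2\ \ge\
\Big(\sqrt{m_1^2+t^2}+\sqrt{m_2^2+t^2}\Big)^2,\qquad
\zeta=|z|^2|\ell|^2\le\frac{\|k\|^2}{M^2},
\label{exact}
\end{equation}
where solutions with a vanishing momentum are discarded. The left-hand side is
$(a+b)^2$. It is concave in $t$, so by continuity from $t=0$ the vector $a+b$ is
future-directed wherever it is timelike.

For $m_1=m>0$ and $m_2=0$ one needs $t\ne0$, and Eq.~(\ref{exact}) has a
solution if and only if $|w|>2m$. The constant in Eq.~(\ref{cher}) is therefore
optimal. For $m_1=m_2>0$, maximizing over $t$ gives the exact threshold
\begin{equation}
m^2+\frac{|w(k)|^2}{16+\zeta}\ \ge\ 4m_1^2 .
\label{exact2}
\end{equation}
Anomalous decays thus set in at energies of order $\sqrt{m_1M}$, far below $M$.

\subsection{Thresholds at High Energy}
\label{high}

We now solve this regime for an arbitrary Lie algebra, with the shell
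(\ref{shell}). A particle of mass $m$, momentum $p$ and energy $E$ moves along
$\hat n$ and meets a photon of momentum $k_\gamma$ and energy $\epsilon$. They
produce $N$ particles of masses $m_j$ and momenta $k_j$. A spontaneous decay is
the case $k_\gamma=0$. With $n=(1,\hat n)$, put
\begin{equation}
s=m^2+2p\cdot k_\gamma,\qquad \xi=\tfrac1{12}|w(n)|^2-F_4(n).
\label{xi}
\end{equation}
The masses and the ordering in Eq.~(\ref{law}) are fixed. By the
\emph{high-energy limit} we mean any sequence of algebras and initial states
along which $E\to\infty$, the quantities $E^2/M$ and $E\epsilon$ stay bounded,
and $s$ and $\xi E^4$ converge. The limits are denoted by the same symbols. It
suffices to prove each assertion below along a subsequence of any given
subsequence, so we may assume that all bounded quantities converge.

\medskip\noindent
\emph{Contraction of the algebra.}
Let $\bar n=\frac12(1,-\hat n)$, and let $e_i$ be orthonormal spatial vectors
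transverse to $\hat n$. For a mass unit $\mu=O(E)$, introduce coordinates
$(y,\vec q,h)$ by
\begin{equation}
k=yE\,n+\mu\,q_ie_i+\frac{\mu^2}{E}\,h\,\bar n,\qquad
k^2=\mu^2(2yh-\vec q^{\;2}).
\label{coord}
\end{equation}
The basis vectors have sizes $E$, $\mu$ and $\mu^2/E$. A structure constant in
this basis is at most of order $1/M$ times the sizes of the two arguments,
divided by the size of the output. This is $O(E/M)$, except for the arguments
$n,e_i$ and the output $\bar n$. Hence
\begin{equation}
[k,k']=(0,\vec0,\;y\,\vec u\cdot\vec q\,'-y'\,\vec u\cdot\vec q\,)+O(E/M),
\qquad u_i=\frac{E^2}{\mu}\,w(n)\cdot e_i ,
\label{contr}
\end{equation}
and $\vec u^{\,2}=E^4|w(n)|^2/\mu^2$. This is a contraction in the sense of
In\"on\"u and Wigner~\cite{IW}. Its limit is a Heisenberg algebra plus an
abelian one, or is abelian if $\vec u=0$.

For bounded $\vec u$ and $E/M\to0$, the bracket is eventually as small as we
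please in a norm that gives $h$ a small enough weight. The series (\ref{bch})
therefore converges, with its derivatives and uniformly on bounded sets, to
\begin{equation}
k\oplus k'=\Big(y+y',\ \vec q+\vec q\,',\
h+h'+\tfrac12(y\,\vec u\cdot\vec q\,'-y'\,\vec u\cdot\vec q\,)\Big).
\label{heis}
\end{equation}
Take $\mu$ fixed and set it to one. The shell (\ref{shell}) converges in the
same sense to $2yh-\vec q^{\;2}=m^2-y^4E^4F_4(n)$. The momentum $p$ tends to the
point of this shell with $y=1$ and $\vec q=0$. The photon momentum tends to the
central element $(0,\vec0,\frac12(s-m^2))$.

\medskip\noindent
\emph{Solution of the limiting law.}
The Heisenberg group carries a flat left-invariant Lorentzian
metric~\cite{Nomizu}, which suggests passing to its inertial coordinates. Define
\begin{align}
D(y,\vec q,h)&=\Big(y,\ \vec q+\tfrac12y^2\vec u,\
h+\tfrac12y\,\vec u\cdot\vec q+\tfrac16y^3\vec u^{\,2}\Big),\\
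L_t(y,\vec Q,H)&=\Big(y,\ \vec Q+ty\,\vec u,\
H+t\,\vec u\cdot\vec Q+\tfrac12t^2y\,\vec u^{\,2}\Big).
\end{align}
The map $D$ is a bijection that fixes the origin, and the $L_t$ form a
one-parameter group of Lorentz transformations. Substitution gives the two
identities
\begin{equation}
D(k\oplus k')=D(k)+L_yD(k'),\qquad
D(k)^2=k^2+\tfrac1{12}\,y^4\vec u^{\,2},
\label{key}
\end{equation}
where $y$ is the first coordinate of $k$.

Use cyclicity to put $p$ first in Eq.~(\ref{law}), and apply $D$. The photon
momentum is fixed by $D$ and by $L_t$. The law becomes ordinary conservation,
\begin{equation}
D(p)+k_\gamma=\sum_{j=1}^NP_j,\qquad P_j=-L_{t_j}D(-k_j),
\label{ordinary}
\end{equation}
where $t_j$ is the sum of the first coordinates of the entries that precede
$-k_j$. The vector $P_j$ has first coordinate $y_j$, and its transverse part
$\vec Q_j$ differs from $\vec q_j$ by a function of $y_1,\dots,y_N$ alone. The
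change of variables from the $k_j$ to the $P_j$ is triangular, and so is a
bijection with unit Jacobian. By Eq.~(\ref{key}), the mass shells become
\begin{equation}
P_j^2=m_j^2+\xi\,(y_jE)^4,\qquad (D(p)+k_\gamma)^2=s+\xi E^4 .
\label{quartic}
\end{equation}
Let $\vec Q$ be the transverse part of $D(p)$ and put
$\vec\kappa_j=\vec Q_j-y_j\vec Q$. For $y_j>0$, Eq.~(\ref{ordinary}) is
equivalent to
\begin{equation}
\sum_jy_j=1,\qquad \sum_j\vec\kappa_j=0,\qquad
s=\sum_j\frac{m_j^2+\vec\kappa_j^{\,2}}{y_j}-\xi E^4\Big(1-\sum_jy_j^3\Big).
\label{master}
\end{equation}
The ordering has dropped out. The limiting threshold is
\begin{equation}
s_{\rm th}=\inf_{y_j>0,\ \sum y_j=1}
\left\{\sum_j\frac{m_j^2}{y_j}-\xi E^4\Big(1-\sum_jy_j^3\Big)\right\}.
\label{sth}
\end{equation}
It remains to show that it also governs the full law.

\medskip\noindent
\emph{Sufficiency.}
If $N\ge2$ and $s>s_{\rm th}$, Eq.~(\ref{master}) has a solution in which the
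$\vec\kappa_j$ are not all zero. At this solution the differential of
$\sum_jP_j$, as a function on the product of the mass shells, is onto. Indeed,
its $y$ and transverse components can be varied freely, and rescaling the
$\vec\kappa_j$ changes the last component alone. By the implicit function
theorem the solution persists for the full law, far enough along the sequence.

The same argument applies far above threshold. Let $F=0$, $E/M\to0$ and
$E^2|w(n)|\to\infty$, and choose $\mu=E^2|w(n)|$. In this unit the masses and
$s$ tend to zero, while $\xi E^4=1/12$. Then $s_{\rm th}<0=s$, and the reaction
is allowed.

\medskip\noindent
\emph{Necessity.}
Suppose that the full law has solutions with $\|k_j\|\le cM$, where $c$ is a
small constant depending only on $N$ and $f$. We must show that they stay
bounded in the coordinates (\ref{coord}) with $\mu=1$.

The shell gives $\|k_j\|\le2k_j^0$. The nonlinear terms of Eq.~(\ref{law}) are
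then at most $O(c)$ times the sum of all the energies, so its time component
gives $k_j^0=O(E)$. Thus the $y_j$ are bounded and $h_j=O(E^2)$. The shell also
gives
\begin{equation}
\vec q_j^{\;2}=2y_jh_j+O(1),\qquad
h_j=E\,n\cdot k_j\ge-O\big(E(k_j^0)^3/M^2\big)=-O\big((k_j^0/E)^3\big).
\label{apriori}
\end{equation}
If $\max_jh_j\to\infty$, change the unit to $\mu^2=\max_jh_j$. All coordinates
are now bounded and $\vec u\to0$, so the limiting law is ordinary addition. The
incoming values of $h$ tend to zero. The outgoing ones have nonnegative limits,
the largest of which is one. This is a contradiction.

The solutions therefore stay bounded, and converge to a solution of
Eq.~(\ref{ordinary}) with $y_j=\lim k_j^0/E\ge0$. If $y_j=0$, the shell forces
$m_j=0$ and $\vec q_j=0$, and Eq.~(\ref{apriori}) gives $h_j\ge0$. Such a
particle only adds $2h_j$ to the right-hand side of the last equation in
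(\ref{master}). In every case $s\ge s_{\rm th}$. We have proved:

\begin{result}\label{main}
Consider the high-energy limit, for arbitrary Lie algebras and any fixed
ordering of the momenta. A reaction with $N\ge2$ products is eventually allowed
if $s>s_{\rm th}$. It eventually has no solution with $\|k_j\|\le cM$ if
$s<s_{\rm th}$. The threshold (\ref{sth}) is that of ordinary conservation with
the dispersion relation
\begin{equation}
k_0^2=\vec k^{\,2}+m^2+\Big(\tfrac1{12}|w(n)|^2-F_4(n)\Big)k_0^4
\label{eff}
\end{equation}
for all particles, $n$ being the incident direction. The formation of a single
particle with $\|k_1\|\le cM$ requires the usual condition $s=m_1^2$. If $F=0$,
$E/M\to0$ and $E^2|w(n)|\to\infty$, every reaction with $N\ge2$ is eventually
allowed.
\end{result}

For $\xi>0$, Eq.~(\ref{sth}) allows energetic photons to decay. For $\xi<0$ it
raises the threshold for producing two or more massive particles. The thresholds
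in this regime are therefore those of special relativity if and only if
\begin{equation}
F_4(n)=\tfrac1{12}|w(n)|^2\qquad\text{for all null } n .
\label{golden}
\end{equation}
This is an anisotropic, second-order counterpart of the golden rule of
Ref.~\cite{AC}.

The angular noncommutativity of Ref.~\cite{angular}, with
$[x^3,x^1]=-i\theta x^2$ and $[x^3,x^2]=i\theta x^1$, provides a check. It has a
twisted Poincar\'e symmetry, so no anomaly is expected. The momenta used there
are obtained from $k$ by multiplying $k_1$ and $k_2$ by
$\sin(\theta k_3/2)/(\theta k_3/2)$, and they obey the usual shell. Hence
$F_4(k)=\theta^2k_3^2(k_1^2+k_2^2)/12$. Eq.~(\ref{w}) gives
$|w(k)|^2=\theta^2k_3^2(k_1^2+k_2^2)$, so Eq.~(\ref{golden}) holds.

For the theory of Refs.~\cite{BG,B}, one has $F=0$ and thresholds can only be
lowered. With two products, $1-y^3-(1-y)^3=3y(1-y)$. Writing $W=E^2|w(n)|$, we
find
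\begin{align}
\gamma\to e^+e^-:&\qquad W>8m_e,
\label{photon}\\
p\to p\,\pi^0:&\qquad W>2\min_{0<y<1}
\left[\frac{m_p^2}{y^2}+\frac{m_\pi^2}{y(1-y)^2}\right]^{1/2}
\simeq2.8\ {\rm GeV}.
\end{align}
The first condition agrees with Eq.~(\ref{exact2}) for $\zeta\to0$. Since the
change of variables has unit Jacobian, the limiting phase space for photon decay
in four dimensions is $1/8\pi$ times the length of the allowed interval of $y$.
It equals $(8\pi)^{-1}\sqrt{1-8m_e/W}$, and is not suppressed by any power of
$E/M$.

The nilpotent brackets with $M=1$ form a compact set. So by property (ii),
$\max_{\hat n}|w(n)|$ lies between two positive multiples of $1/M$ that depend
only on $d$. In a direction with $|w(n)|^{-1}=4\times10^{19}$~eV, photons can
decay above $13$~TeV and protons can emit pions above $3\times10^{14}$~eV. If,
as is usually assumed, an allowed decay takes place within galactic distances,
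the $1.4$~PeV photon of Ref.~\cite{LHAASO} requires
\begin{equation}
|w(n)|^{-1}\ \gtrsim\ \frac{E^2}{8m_e}\simeq5\times10^{23}\ {\rm eV}
\end{equation}
along its direction of motion. This is four orders of magnitude above the scale
proposed in Refs.~\cite{BG,B}.

\subsection{The GZK cutoff}

The proposal of Refs.~\cite{BG,B} concerns $E\sim M$, which
Result~\ref{main} does not cover. We treat this regime for nilpotent algebras,
with $F=0$.

Fix the masses, with $N\ge2$, and positive numbers $R$, $C$ and $\eta$. Take any
sequence of nilpotent algebras and initial states with $E\to\infty$ and
\begin{equation}
E\le RM,\qquad E\epsilon\le C,\qquad s\ge(m_1+\dots+m_N)^2+\eta .
\label{range}
\end{equation}
Divide the momenta by $E$ and multiply the bracket by $E$. The rescaled brackets
are bounded by $R$. Along a subsequence they converge to a nilpotent bracket,
with vector $w_\infty$, and $p/E$ converges to a null vector $n$. The operation
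$\oplus$ is a fixed polynomial in the momenta and the structure constants. In
particular, $K=p\oplus k_\gamma$ satisfies $K/E\to n$. There are two cases.

\medskip\noindent
1. Suppose that $w_\infty(n)=0$. Then $B_pp=o(E)$ and $B_p$ is bounded, so
$\beta(B_p)p=p+o(E)$. Eq.~(\ref{lin}) gives
\begin{equation}
K^2=m^2+2k_\gamma\cdot\beta(B_p)p+O(\epsilon^2)=s+o(1).
\end{equation}
By property (i), the reaction is eventually allowed.

\medskip\noindent
2. Suppose that $w_\infty(n)\ne0$, and apply the splitting (\ref{split}) to $n$
in the limiting algebra. By Eq.~(\ref{beta}), $g_+=e^{B_n/2}g_-$ and
$g_+-g_-=\frac12w_\infty(n)\ne0$. The only eigenvalue of $e^{B_n/2}$ is one, so
$g_+$ and $g_-$ are linearly independent. The map $r\mapsto(a^2,b^2)$ thus has
rank two at $r=0$, where its value is $(0,0)$.

By the implicit function theorem with parameters, we can eventually write
$K/E=a\oplus b$ with $a^2=m_1^2/E^2$ and $b^2=m'^2/E^2$, for any fixed $m'$.
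Both vectors are close to $n/2$, and hence future-directed. For $N=2$ take
$m'=m_2$. For $N>2$ take $m'>m_2+\dots+m_N$ and split $b$ by property (i). This
argument works even without the photon.

\medskip
No sequence of forbidden reactions can therefore satisfy Eq.~(\ref{range}) with
$E\to\infty$. In other words:

\begin{result}\label{gzk}
There is an energy $E_0$, depending only on $d$, the masses, $R$, $C$ and
$\eta$, with the following property. For every nilpotent $\Lambda$, every
reaction with $N\ge2$ that satisfies Eq.~(\ref{range}) and $E\ge E_0$ is
allowed. In particular, as $m_p/E\to0$ with $E/M$ bounded, the photopion
threshold is not raised in any direction.
\end{result}

This argument does not give the value of $E_0$, so we add an explicit estimate
for the resonance $p+\gamma\to\Delta$ in four dimensions. Let $M\ge10^{19}$~eV,
$10^{19}\ {\rm eV}\le E\le10^{21}$~eV and $\epsilon\le1$~eV. Suppose that the
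proton cannot radiate in vacuum, so that $|w(p)|\le2m_p$ by
Result~\ref{cherenkov}.

As $w(p)$ is orthogonal to $p$, we may write
$w(p)=\alpha\,(\|\vec p\,\|,E\hat n)+w_\perp$ with $w_\perp$ transverse. Then
$|w(p)|^2=\alpha^2m_p^2+\|w_\perp\|^2$. Since
$\sqrt2\,(E-\|\vec p\,\|)\le m_p$, it follows that
\begin{equation}
B_pp=\alpha p+\rho,\qquad|\alpha|\le2,\qquad\|\rho\|\le2m_p .
\end{equation}
A four-dimensional nilpotent algebra has at most three steps. Hence
$0=B_p^3p=\alpha^3p+(\alpha^2+\alpha B_p+B_p^2)\rho$, and
\begin{equation}
|\alpha|^3\le\frac{2m_p}{\|p\|}\Big(2+\frac{\|p\|}{M}\Big)^2<2.9\times10^{-8}.
\end{equation}
Thus $\|B_pp\|<3.2\times10^{-3}\|p\|$ and $\|B_p^2p\|<10^{-5}\|p\|$. The terms
displayed in Eq.~(\ref{bch}) are now exact. For the two orderings
$K_+=p\oplus k_\gamma$ and $K_-=k_\gamma\oplus p$ they give
\begin{equation}
K_\pm^2-s=\pm k_\gamma\cdot B_pp+\tfrac16k_\gamma\cdot B_p^2p
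+\tfrac16p\cdot[k_\gamma,[k_\gamma,p]]+(K_\pm-p)^2 .
\end{equation}
Here $\|p\|\,\|k_\gamma\|\le2E\epsilon$. Since $\|p\|/M<142$, the last two terms
together are smaller than $10^7\epsilon^2$ in absolute value. Therefore
\begin{equation}
|K_\pm^2-s|<10^{-2}E\epsilon ,
\end{equation}
to be compared with $s-m_p^2\simeq4E\epsilon$ in a head-on collision. Either the
proton is already allowed to radiate in vacuum, or it forms the resonance in
such a collision at the usual photon energy, to within $0.3\%$.

The disagreement with Refs.~\cite{BG,B} comes from their ansatz, in which the
correction to the momentum law has size $E^2E_\Delta/M^2$. In the full law every
correction contains the bracket of two of the three momenta. This bracket is of
first order in the photon momentum, because the proton and the resonance are
almost parallel. The cubic term is thus only of size $E^2\epsilon/M^2$.

\section{Conclusions}

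We have determined the high-energy thresholds that follow from a Lie-algebra
commutator of the coordinates. For any algebra they are those of the quartic
dispersion relation (\ref{eff}), and they reduce to the usual ones exactly when
Eq.~(\ref{golden}) holds. No nontrivial nilpotent model with an undeformed mass
shell satisfies that condition. Such a model has a stable vacuum precisely when
a timelike or null translation is unbroken, but its fast particles are always
allowed to radiate in almost every direction. It does not remove the GZK cutoff,
and it is constrained by photons of much lower energy.

These results are kinematic. As in Refs.~\cite{BG,B}, hadrons have been treated
as elementary and the mass shell is that of the free theory. Decay rates and
radiative corrections require a definite gauge theory on these spaces, and have
not been computed here.

\begin{thebibliography}{99}

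\bibitem{CG} S.~Coleman and S.~L.~Glashow, \emph{Phys. Rev.} D {\bf 59}, 116008
(1999).

\bibitem{JLM} T.~Jacobson, S.~Liberati and D.~Mattingly, \emph{Phys. Rev.} D
{\bf 67}, 124011 (2003).

\bibitem{UHECR} HiRes Collaboration, \emph{Phys. Rev. Lett.} {\bf 100}, 101101
(2008); Pierre Auger Collaboration, \emph{Phys. Rev. Lett.} {\bf 101}, 061101
(2008).

\bibitem{GZK} K.~Greisen, \emph{Phys. Rev. Lett.} {\bf 16}, 748 (1966);
G.~T.~Zatsepin and V.~A.~Kuzmin, \emph{JETP Lett.} {\bf 4}, 78 (1966).

\bibitem{LHAASO} LHAASO Collaboration, \emph{Nature} {\bf 594}, 33 (2021);
\emph{Phys. Rev. Lett.} {\bf 128}, 051102 (2022).

\bibitem{SW} N.~Seiberg and E.~Witten, \emph{JHEP} {\bf 09}, 032 (1999).

\bibitem{RS} D.~Robbins and S.~Sethi, \emph{JHEP} {\bf 07}, 034 (2003).

\bibitem{BG} O.~Bertolami and L.~Guisado, \emph{JHEP} {\bf 12}, 013 (2003),
hep-th/0306176.

\bibitem{B} O.~Bertolami, ``Translational Invariance and Noncommutative Field
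Theories'', gr-qc/0402006.

\bibitem{CCR} J.~M.~Carmona, J.~L.~Cort\'es and B.~Romeo, ``Modified
energy-momentum conservation laws and vacuum Cherenkov radiation'',
arXiv:1409.8181.

\bibitem{AC} G.~Amelino-Camelia, ``On the fate of Lorentz symmetry in
relative-locality momentum spaces'', arXiv:1110.5081.

\bibitem{CC} J.~M.~Carmona, J.~L.~Cort\'es and F.~Mercati, ``Relativistic
kinematics beyond Special Relativity'', arXiv:1206.5961; J.~M.~Carmona,
J.~L.~Cort\'es and J.~J.~Relancio, ``Beyond Special Relativity at second
order'', arXiv:1609.01347.

\bibitem{BTV} V.~Baccetti, K.~Tate and M.~Visser, ``Lorentz violating
kinematics: Threshold theorems'', arXiv:1111.6340.

\bibitem{angular} M.~Dimitrijevi\'c \'Ciri\'c, N.~Konjik, M.~A.~Kurkov,
F.~Lizzi and P.~Vitale, ``Noncommutative field theory from angular twist'',
arXiv:1806.06678.

\bibitem{Medina} A.~Medina, \emph{T\^ohoku Math. J.} {\bf 37}, 405 (1985).

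\bibitem{HHL} J.~Hilgert, K.~H.~Hofmann and J.~D.~Lawson, \emph{Beitr\"age
Algebra Geom.} {\bf 20}, 185 (1985).

\bibitem{IW} E.~In\"on\"u and E.~P.~Wigner, \emph{Proc. Natl. Acad. Sci. USA}
{\bf 39}, 510 (1953).

\bibitem{Nomizu} K.~Nomizu, \emph{Osaka J. Math.} {\bf 16}, 143 (1979).

\end{thebibliography}

\end{document}
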